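\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\title{A short proof of the IDS asymptotics for singular potentials\\
and repulsive Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

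\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Nakagawa's bounds on the integrated
density of states (IDS) at large negative energies, for Schr\"odinger operators
whose singular single-site potentials are centered at a Gibbs point process
with a repulsive pair interaction. Periodic approximation and disagreement
coupling are not used. Instead, the IDS is compared with the number of
Dirichlet eigenvalues in one cube of fixed size, and this number is controlled
by one linear statistic of the process. The constants obtained are Nakagawa's,
and the smallness condition on the activity is removed. The refined constants
for potentials with several wells are recovered by the same argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\omega\subset\R^d$ be a realization of a stationary point process, and let
$V$ be a real function on $\R^d$, the \emph{single-site potential}. The object
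of this paper is the random Schr\"odinger operator
\[
H_\omega=-\Delta+V_\omega,\qquad V_\omega=\sum_{y\in\omega}\tau_yV,\qquad
\tau_yV=V(\,\cdot-y).
\]
Its \emph{integrated density of states (IDS)} $N(E)$ is the number of Dirichlet
eigenvalues not exceeding $E$, per unit volume, in the limit of large cubes
(see Section~\ref{sec:loc} and \cite{CL,PF}). We are interested in the decay of
$N(-E)$ as $E\to+\infty$.

For a nonzero, nonpositive, continuous $V$ with compact support and a Poisson
process, Pastur \cite{Pastur} showed that $-\log N(-E)$ is of order $E\log E$.
Nakagawa \cite{N23} showed that a repulsive pair interaction between the points
can raise the order to $E^2$. Related questions have been studied for perturbed
lattices \cite{FU} and for point interactions \cite{KMN}.

If $\essinf V=-\infty$, the relevant scale is the coupling constant $g(E)$ at
which the spectrum of $-\Delta+gV$ reaches $-E$. Klopp and Pastur \cite{KP}
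found the order $g(E)\log g(E)$ in the Poisson case. For Gibbs processes whose
pair potential is bounded and bounded away from zero near the origin, Nakagawa
\cite[Theorem~5.1]{N26} recently found the order $g(E)^2$, with explicit
constants in both bounds. Since Neumann bracketing is too coarse for singular
potentials, both papers approximate $H_\omega$ by periodic operators. In
\cite{N26}, this step involves Gibbs measures on tori, a disagreement coupling,
subcritical percolation, almost analytic extensions, and the trace-norm
resolvent estimates of \cite{KP}. It also requires the activity to be small.

In this paper, we prove Nakagawa's theorem (Theorem~\ref{thm:main} below)
without these tools, for every stationary Gibbs process at every activity. The
proof rests on three observations.
\begin{enumerate}
\item The IMS localization formula compares eigenvalue counting functions, and
not only lowest eigenvalues. Hence a fixed \emph{Dirichlet} cube bounds the IDS
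from above as well as from below, up to a bounded shift of the energy.
\item The number $1/g(E)$ is the best constant in a quadratic form inequality
that is linear in $V$. Adding up these inequalities shows that the cube has no
eigenvalue in $(-\infty,-E]$ unless a linear statistic $\sum_{y\in\omega}w(y)$
is at least $g(E)$. One weight $w$, independent of $E$, accounts for both the
singular part and the tail of $V$.
\item Such a statistic satisfies an explicit Gaussian bound on its Laplace
transform.
\end{enumerate}

No result of \cite{KP,N23,N26} is used in the proofs, but several ideas come
from these papers. The lower bound uses clusters in shrinking balls, as in
\cite{KP,N26}. Those papers also use the IMS formula, to bound the bottom of the
spectrum of the periodic operators. The use of Tur\'an's theorem to estimate
the interaction energy is due to \cite{N26}. The norm \eqref{eq:norm} was
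introduced in \cite{N23}, and Proposition~\ref{prop:laplace} is a
non-asymptotic version, for general weights, of an estimate proved for step
functions in \cite[Proposition~4.6]{N23}. The classical tools are credited
where they appear. We do not treat the weak interactions of
\cite[Section~4]{N26}.

The sections are arranged as follows. Section~\ref{sec:gibbs} contains the
probabilistic estimates and Section~\ref{sec:loc} the analytic ones. The main
theorem is stated and proved in Section~\ref{sec:pairwise}.
Section~\ref{sec:wells} is a supplement, which derives the refinement
\cite[Theorem~6.1]{N26} for several wells.

\section{Gibbs point process}\label{sec:gibbs}

This section fixes the model and bounds its Laplace functional.

\subsection{Definition and notation}

We write $B(x,r)$ for a closed ball, $\Lambda_l=(-l/2,l/2)^d$, and $|\Lambda|$
for Lebesgue measure. For sets, $K\pm K'=\{x\pm y\mid x\in K,\ y\in K'\}$, and
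$\supp f$ is the closure of $\{f\neq0\}$. A \emph{configuration} is a locally
finite subset of $\R^d$.

Fix an \emph{activity} $z>0$ and an even measurable function
$\varphi:\R^d\to[0,+\infty]$ that vanishes outside $B(0,R)$. For a finite
configuration $\eta$ and a configuration $\gamma$ disjoint from it, put
\[
U(\eta)=\frac12\sum_{\substack{x,y\in\eta\\x\neq y}}\varphi(x-y),\qquad
U(\eta\mid\gamma)=U(\eta)+\sum_{x\in\eta,\ y\in\gamma}\varphi(x-y).
\]
For a Borel set $\Lambda$, let $\nu_\Lambda$ be the measure on the finite
subsets of $\Lambda$ given by
\[
\int f\,d\nu_\Lambda=f(\emptyset)+\sum_{n\geq1}\frac{z^n}{n!}
\int_{\Lambda^n}f(\{x_1,\ldots,x_n\})\,dx_1\cdots dx_n .
\]

\begin{definition}
A random configuration $\omega$ is a \emph{Gibbs point process} if, for every
bounded Borel set $\Lambda$, the conditional law of $\omega\cap\Lambda$ given
$\omega\setminus\Lambda=\gamma$ is
\begin{equation}\label{eq:DLR}
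Z_{\Lambda,\gamma}^{-1}\,e^{-U(\eta\mid\gamma)}\,\nu_\Lambda(d\eta),
\end{equation}
where $Z_{\Lambda,\gamma}$ is the normalizing constant.
\end{definition}

Since $\varphi\geq0$, we have $1\leq Z_{\Lambda,\gamma}\leq e^{z|\Lambda|}$.
From now on, $\omega$ is a \emph{stationary} Gibbs point process, with law $P$
and expectation $\Ex$. This covers the setting of \cite[Section~5]{N26}. There
the energy is written as $U(\eta)-\#\eta\log z$, and a smallness condition on
$zR^d$ makes the process unique, stationary, and ergodic.

For $a>0$, we set
\[
S_a=\{x\mid\varphi(x)\geq a\}\cup\{0\},\qquad A=\{a>0\mid 0\in\Int S_a\}.
\]
Call a set \emph{$a$-separated} if $x-y\notin S_a$ for all distinct points
$x,y$ of it. For a function $w$ on $\R^d$, define
\begin{equation}\label{eq:norm}
\|w\|_{S_a}^2=\sup\Big\{\sum_{x\in\xi}w(x)^2\ \Big|\
\xi\text{ is finite and $a$-separated}\Big\}.
\end{equation}
As a supremum of $\ell^2$ seminorms, $\|\cdot\|_{S_a}$ satisfies the triangle
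inequality. If $a\in A$, the number of points of an $a$-separated set in a unit
cube is uniformly bounded. In that case, $\|w\|_{S_a}$ is finite for every
bounded, exponentially decaying $w$.

\subsection{Moment bounds}

The first lemma is the classical bound on the correlation functions for a
nonnegative pair potential (see \cite[Chapter~4]{Ruelle}).

\begin{lemma}\label{lem:ruelle}
For every measurable function $f\geq0$ of a finite configuration,
\[
\Ex\sum_{\eta\subset\omega,\ \#\eta<\infty}f(\eta)\leq\int fe^{-U}\,d\nu_{\R^d}.
\]
In particular, $\Ex\sum_{x\in\omega}w(x)\leq z\int w$ for every measurable
$w\geq0$.
\end{lemma}

\begin{proof}
By monotone convergence, it is enough to sum over
$\eta\subset\omega\cap\Lambda$ with $\Lambda$ bounded. By \eqref{eq:DLR} and the
identity $\binom{m+n}{m}/(m+n)!=1/(m!\,n!)$, the conditional expectation of
this sum given $\omega\setminus\Lambda=\gamma$ equals
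\[
Z_{\Lambda,\gamma}^{-1}\iint f(\eta)\,e^{-U(\eta\cup\xi\mid\gamma)}\,
\nu_\Lambda(d\xi)\,\nu_\Lambda(d\eta).
\]
Now use $U(\eta\cup\xi\mid\gamma)\geq U(\eta)+U(\xi\mid\gamma)$. The integral
over $\xi$ then cancels $Z_{\Lambda,\gamma}^{-1}$.
\end{proof}

\begin{proposition}\label{prop:laplace}
Let $a\in A$, and let $w\geq0$ be integrable with $0<\|w\|_{S_a}<\infty$. Put
$Y(\eta)=\sum_{x\in\eta}w(x)$. Then, for all $t>0$,
\[
\log\Ex\,e^{tY(\omega)}\leq\frac{\|w\|_{S_a}^2}{2a}\,t^2+ze^{a/2}\,t\int w .
\]
\end{proposition}

\begin{proof}
We begin with the random-ordering proof of the Caro--Wei and Tur\'an bounds
\cite{AS}, with weights (cf.\ \cite{STY}). Let $\eta$ be finite. For
$x\in\eta$, let $d_x\geq1$ be the number of $y\in\eta$ with $x-y\in S_a$,
including $x$ itself. Order $\eta$ uniformly at random, and keep $x$ if it comes
first among these $d_x$ points. The kept points form an $a$-separated set, and
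$x$ is kept with probability $1/d_x$. Hence
$\sum_x w(x)^2/d_x\leq\|w\|_{S_a}^2$. By the Cauchy--Schwarz inequality,
\[
Y(\eta)^2\leq\|w\|_{S_a}^2\sum_{x\in\eta}d_x
\leq\|w\|_{S_a}^2\Big(\#\eta+\frac2aU(\eta)\Big).
\]
It follows that
\begin{equation}\label{eq:turan}
tY(\eta)-U(\eta)\leq tY(\eta)-\frac{aY(\eta)^2}{2\|w\|_{S_a}^2}+\frac a2\#\eta
\leq\frac{\|w\|_{S_a}^2}{2a}\,t^2+\frac a2\#\eta .
\end{equation}
Next, expand $\prod_{x\in\omega}(1+(e^{tw(x)}-1))$ over the finite subsets
$\eta$ of $\omega$, and use $e^s-1\leq se^s$:
\[
e^{tY(\omega)}=\sum_{\eta}\prod_{x\in\eta}(e^{tw(x)}-1)
\leq\sum_{\eta}e^{tY(\eta)}\prod_{x\in\eta}tw(x).
\]
Lemma~\ref{lem:ruelle} and \eqref{eq:turan} give
\[
\Ex\,e^{tY(\omega)}\leq e^{t^2\|w\|_{S_a}^2/(2a)}
\int\prod_{x\in\eta}\big(e^{a/2}tw(x)\big)\,\nu_{\R^d}(d\eta),
\]
and the last integral equals $\exp(ze^{a/2}t\int w)$.
\end{proof}

\section{Localization}\label{sec:loc}

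This section reduces the IDS to a cube of fixed size. As in \cite{N26}, we
always assume that $V=V_1+V_2$, where:
\begin{description}
\item[(V1)] $|V_1|\leq C_0\rho$ for some $C_0>0$, with $\rho(x)=e^{-|x|/C_0}$;
\item[(V2)] $V_2$ is compactly supported and lies in $L^p(\R^d)$ for some
$p>\max\{2,d/2\}$.
\end{description}
We may take $p<\infty$. Then $V\in L^p(\R^d)$, and $\sigma=1-d/(2p)$ lies in
$(0,1)$. The letter $C$ denotes positive constants that do not depend on $E$ or
$\omega$.

Let $\|\cdot\|$ be the $L^2$ norm. For a real $W\in L^p(\R^d)$, $u\in H^1(\R^d)$,
and $E\geq1$, write
\[
W[u]=\int W|u|^2,\qquad \|u\|_E^2=\|\nabla u\|^2+E\|u\|^2 .
\]
When $\essinf W<0$, we define $g_W(E)$ by
\begin{equation}\label{eq:g}
\frac1{g_W(E)}=\sup_{u\neq0}\frac{-W[u]}{\|u\|_E^2}.
\end{equation}

\begin{lemma}\label{lem:form}
\textbf{(a)} With $C$ depending only on $d$ and $p$, we have, for all
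$y\in\R^d$,
\[
|W[u]|\leq C\|W\|_{L^p}E^{-\sigma}\|u\|_E^2,\qquad
|(\tau_yW-W)[u]|\leq C\|W\|_{L^p}|y|^{\sigma}\|u\|_E^2 .
\]
\textbf{(b)} If $\essinf W<0$, then $E^\sigma/C\leq g_W(E)<\infty$, and
$g_W(E+s)\sim g_W(E)$ as $E\to+\infty$ for each fixed $s$. If
$\essinf W=-\infty$, then $g_W(E)=o(E)$.
\end{lemma}

\begin{proof}
(a) Put $m=2p/(p-1)$. The Gagliardo--Nirenberg inequality \cite{Nirenberg}
states that
\[
\|u\|_{L^m}\leq C\|\nabla u\|^{1-\sigma}\|u\|^{\sigma}.
\]
Thus $\|u\|_{L^m}\leq CE^{-\sigma/2}\|u\|_E$, and H\"older's inequality gives
the first bound. For $v=\tau_{-y}u$, we have $\|v-u\|\leq|y|\,\|\nabla u\|$ and
$\|\nabla(v-u)\|\leq2\|\nabla u\|$, so
$\|v-u\|_{L^m}\leq C|y|^\sigma\|u\|_E$. The second bound follows from
\[
|(\tau_yW-W)[u]|=|W[v]-W[u]|\leq2\|W\|_{L^p}\|u\|_{L^m}\|v-u\|_{L^m}.
\]

(b) The lower bound on $g_W$ follows from (a). Concentrating $u$ at Lebesgue
points of $W$ shows that $\sup_{u\neq0}(-W[u])/\|u\|^2=-\essinf W$. Hence
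$g_W(E)<\infty$, and letting $E\to+\infty$ for each fixed $u$ in \eqref{eq:g}
gives $\varliminf E/g_W(E)\geq-\essinf W$. Finally, for $s\geq0$ we have
$\|u\|_E^2\leq\|u\|_{E+s}^2\leq(1+s/E)\|u\|_E^2$, and therefore
$g_W(E)\leq g_W(E+s)\leq(1+s/E)g_W(E)$.
\end{proof}

Formula \eqref{eq:g} is the variational form of the Birman--Schwinger principle
(see \cite[Section~XIII.3]{RS4}). It says that, for $g\geq0$, the inequality
$-\Delta+gW\geq-E$ holds exactly when $g\leq g_W(E)$. Thus $g_W$ is the inverse
of the function $g\mapsto-\inf\spec(-\Delta+gW)$, which is convex, continuous,
and zero at $g=0$. This is how it is defined in \cite{KP,N26}.

Let $Q$ be an open cube. By (V1), (V2), and Lemma~\ref{lem:ruelle}, the series
defining $V_\omega$ converges absolutely in $L^p(Q)$ almost surely. By
Lemma~\ref{lem:form}(a), the form
\[
h_\omega[u]=\|\nabla u\|^2+V_\omega[u],\qquad u\in H_0^1(Q),
\]
then defines the Dirichlet restriction of $H_\omega$ to $Q$, which is bounded
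below and has compact resolvent. Let $\cN_\omega(Q,E)$ be the number of its
eigenvalues in $(-\infty,E]$. By the min-max principle, this is the largest
dimension of a subspace of $H_0^1(Q)$ on which $h_\omega[u]\leq E\|u\|^2$. The
IDS is
\begin{equation}\label{eq:IDS}
N(E)=\lim_{L\to\infty}L^{-d}\,\Ex\,\cN_\omega(\Lambda_L,E).
\end{equation}

In the next proposition, the left inequality in \eqref{eq:bracket} is the usual
Dirichlet bracketing. The other assertions come from the IMS formula
\cite[Section~3.1]{CFKS}.

\begin{proposition}[Localization]\label{prop:loc}
For every $l>0$, there is a constant $C_l$ with the following properties.
\begin{enumerate}
\item[\textbf{(a)}] For every $E\in\R$, the limit \eqref{eq:IDS} exists in
$[0,+\infty]$, and
\begin{equation}\label{eq:bracket}
l^{-d}\,\Ex\,\cN_\omega(\Lambda_l,E)\leq N(E)
\leq(2/l)^d\,\Ex\,\cN_\omega(\Lambda_l,E+C_l).
\end{equation}
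\item[\textbf{(b)}] Let $W\in L^p(\R^d)$ with $\essinf W<0$, let $\veps>0$, and
let $E>\max\{1,C_l/\veps\}$. Then there are a translate $Q$ of $\Lambda_l$ and a
function $\psi\in H^1_0(Q)$ such that
\begin{equation}\label{eq:trial}
\|\psi\|_E=1,\qquad -W[\psi]\geq\frac1{(1+\veps)g_W(E)}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a real $\chi\in C_0^\infty(\Lambda_l)$ whose translates
$\chi_j=\tau_j\chi$, $j\in(l/2)\Z^d$, satisfy $\sum_j\chi_j^2=1$. Put
$Q_j=\Lambda_l+j$ and $C_l=\sup\sum_j|\nabla\chi_j|^2$. Since
$\sum_j\chi_j\nabla\chi_j=0$, we have
\begin{equation}\label{eq:IMS}
\sum_j|\chi_ju|^2=|u|^2,\qquad
\sum_j\|\nabla(\chi_ju)\|^2\leq\|\nabla u\|^2+C_l\|u\|^2 .
\end{equation}

(a) The cube $\Lambda_L$ contains $\lfloor L/l\rfloor^d$ disjoint translates of
$\Lambda_l$, and $\cN_\omega(\Lambda_L,E)$ is at least the sum of their counting
functions. By stationarity,
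\[
\varliminf_{L\to\infty}L^{-d}\,\Ex\,\cN_\omega(\Lambda_L,E)
\geq l^{-d}\,\Ex\,\cN_\omega(\Lambda_l,E)\qquad\text{for every }l>0.
\]
This proves the existence of the limit and the left inequality.

Let $J$ be the set of $j$ for which $Q_j$ meets $\Lambda_L$, so that
$\#J\sim(2L/l)^d$. By \eqref{eq:IMS}, the linear map
$u\mapsto(\chi_ju)_{j\in J}$ from $H_0^1(\Lambda_L)$ to
$\bigoplus_{j\in J}H_0^1(Q_j)$ preserves the $L^2$ norm, and
$\sum_jh_\omega[\chi_ju]\leq h_\omega[u]+C_l\|u\|^2$. It therefore carries a
subspace with Rayleigh quotients at most $E$ to a subspace of the same dimension
with Rayleigh quotients at most $E+C_l$. Hence
\[
\cN_\omega(\Lambda_L,E)\leq\sum_{j\in J}\cN_\omega(Q_j,E+C_l).
\]
Take expectations, divide by $L^d$, and let $L\to\infty$.

(b) If no such $Q$ and $\psi$ exist, then \eqref{eq:IMS} gives, for every
$u\in H^1(\R^d)$,
\[
-W[u]=-\sum_jW[\chi_ju]\leq\frac{\sum_j\|\chi_ju\|_E^2}{(1+\veps)g_W(E)}
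\leq\frac{1+C_l/E}{1+\veps}\cdot\frac{\|u\|_E^2}{g_W(E)}.
\]
Since $C_l/E<\veps$, this contradicts \eqref{eq:g}.
\end{proof}

\begin{remark}
In the ergodic case, the IDS is often defined as the almost sure, nonrandom
limit of $L^{-d}\cN_\omega(\Lambda_L,E)$. That limit equals \eqref{eq:IDS}.
Indeed, it is at most $N(E)$ by Fatou's lemma, and it is at least
$l^{-d}\,\Ex\,\cN_\omega(\Lambda_l,E)$ for every $l$, by the packing in the
proof of (a) and the ergodic theorem. By Lemma~\ref{lem:form}(b), the
convention adopted at the jumps of $N$ has no effect on the results below.
\end{remark}

\section{Asymptotics for pairwise energy functions}\label{sec:pairwise}

We now state Nakagawa's theorem and deduce it from
Sections~\ref{sec:gibbs} and~\ref{sec:loc}.

\subsection{Main results}

Put $g=g_V$ and $V_{2,-}=\min\{V_2,0\}$. For $a\in A$, let $X_{l,a}$ be the
largest cardinality of an $a$-separated subset of $\Lambda_l+\supp V_{2,-}$, and
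let $T_a=\lim_{l\downarrow0}X_{l,a}$. Since $X_{l,a}$ is a finite integer and is
nondecreasing in $l$, it equals $T_a$ for all small $l$. Upper and lower limits
of $\varphi$ are taken over punctured neighborhoods, and $\log0=-\infty$.

\begin{theorem}[{cf.\ \cite[Theorem~5.1]{N26}}]\label{thm:main}
Let $\omega$ be a stationary Gibbs point process with pair potential $\varphi$
and any activity $z>0$, and let $V$ satisfy \textup{(V1)} and \textup{(V2)}.
\begin{enumerate}
\item[\textbf{(a)}] Let $x_1,\ldots,x_q\in\R^d$ be distinct, and let
$c_1,\ldots,c_q>0$ have sum one. If $W=\sum_jc_j\tau_{x_j}V$ satisfies
$\essinf W<0$, then
\[
\varliminf_{E\to+\infty}\frac{\log N(-E)}{g_W(E)^2}
\geq-\frac12\sum_{1\leq i,j\leq q}c_ic_j\varlimsup_{x\to x_i-x_j}\varphi(x).
\]
\item[\textbf{(b)}] If $\essinf V=-\infty$ and
$\varliminf_{x\to0}\varphi(x)>0$, then
\[
\varlimsup_{E\to+\infty}\frac{\log N(-E)}{g(E)^2}
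\leq-\frac12\sup_{a\in A}\frac a{T_a}.
\]
\end{enumerate}
\end{theorem}

The function $g_W$ in (a) is denoted by
$g_{\boldsymbol c_q,\boldsymbol x_q}$ in \cite{N26}. For $q=1$ it equals $g$.
To make the two bounds match, we use the following condition:
\begin{description}
\item[(L)] $\varphi(x)\to a_0$ as $x\to0$, for some $a_0\in(0,+\infty)$.
\end{description}

\begin{proposition}[{cf.\ \cite[Proposition~5.2]{N26}}]\label{prop:sharp}
In the setting of Theorem~\ref{thm:main}, assume \textup{(L)} and
$\essinf V=-\infty$. Suppose either that
$\supp V_{2,-}-\supp V_{2,-}\subset\Int S_a$ for all $a\in(0,a_0)$, or that $V$
is bounded outside every neighborhood of some point $x_0$. Then
\[
\log N(-E)\sim-\frac{a_0}2\,g(E)^2\qquad(E\to+\infty).
\]
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a)]
Put $\varphi_{ij}=\varlimsup_{x\to x_i-x_j}\varphi(x)$. We may assume that all
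$\varphi_{ij}$ are finite. Fix $\veps>0$. For large $E$, take $Q$ and $\psi$ from
Proposition~\ref{prop:loc}(b) with $l=1$, and set
\[
k=(1+2\veps)g_W(E),\qquad n_j=\lceil c_jk\rceil,\qquad r=k^{-2/\sigma},
\]
\[
\Lambda=(Q-\supp V_2)\cup\bigcup_{j=1}^qB(x_j,R+1),\qquad
f(y)=C_0\sup_{x\in Q}\rho(x-y).
\]
The cube $Q$ may move with $E$, but $|\Lambda|$ stays bounded and
$M=2z\int f$ is constant. For $y\notin\Lambda$, we have $|\tau_yV|\leq f(y)$ on
$Q$. Since $k\to\infty$, we may assume that $r<1$, that the balls $B(x_j,r)$ are
disjoint, and that $\varphi(x)\leq\varphi_{ij}+\veps$ whenever
$0<|x-(x_i-x_j)|\leq2r$.

Let $\Omega_1$ be the event that $\omega$ has exactly $n_j$ points in $B(x_j,r)$
for each $j$, and no other points in $\Lambda$. Let $\Omega_2$ be the event that
$\sum_{y\in\omega\setminus\Lambda}f(y)\leq M$.

On $\Omega_1\cap\Omega_2$, move each point of $\omega\cap\Lambda$ to the center
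of its ball, and then replace $n_j$ by $c_jk$. Lemma~\ref{lem:form}(a) bounds
both errors, and $\|\psi\|^2\leq1/E$. Thus
\[
V_\omega[\psi]\leq kW[\psi]+C(k+q)r^\sigma+CE^{-\sigma}+\frac ME
\leq-\frac{1+2\veps}{1+\veps}+o(1),
\]
uniformly on $\Omega_1\cap\Omega_2$. For large $E$, this gives
$h_\omega[\psi]+E\|\psi\|^2=1+V_\omega[\psi]\leq0$, so $\cN_\omega(Q,-E)\geq1$.
By \eqref{eq:bracket} and stationarity,
\[
N(-E)\geq P(\Omega_1\cap\Omega_2).
\]

The event $\Omega_2$ depends only on $\gamma=\omega\setminus\Lambda$, and
$P(\Omega_2)\geq1/2$ by Lemma~\ref{lem:ruelle} and Markov's inequality. The
balls $B(x_j,r)$ are at distance greater than $R$ from $\Lambda^c$. Hence, for
$\nu_\Lambda$-almost every $\eta\in\Omega_1$ and every $\gamma$,
\[
U(\eta\mid\gamma)=U(\eta)\leq\frac12\sum_{i,j}(\varphi_{ij}+\veps)n_in_j .
\]
Using \eqref{eq:DLR} and $Z_{\Lambda,\gamma}\leq e^{z|\Lambda|}$, we obtain
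\[
P(\Omega_1\cap\Omega_2)\geq
\Bigg[\frac{e^{-z|\Lambda|}}2\prod_{j=1}^q\frac{(z|B(0,r)|)^{n_j}}{n_j!}\Bigg]
\exp\Big(-\frac12\sum_{i,j}(\varphi_{ij}+\veps)n_in_j\Big).
\]
The factor in brackets is at least $e^{-Ck\log k}$, and $n_j\sim c_jk$.
Therefore
\[
\varliminf_{E\to+\infty}\frac{\log N(-E)}{g_W(E)^2}
\geq-\frac{(1+2\veps)^2}2\sum_{i,j}c_ic_j(\varphi_{ij}+\veps).
\]
Letting $\veps\downarrow0$ proves (a).
\end{proof}

The next lemma reduces the upper bound to an inequality for a single impurity.

\begin{lemma}\label{lem:upper}
Let $a$ and $w$ be as in Proposition~\ref{prop:laplace}, and let
$W\in L^p(\R^d)$ with $\essinf W<0$. Suppose that, for some $l>0$ and
$E_0\geq1$,
\begin{equation}\label{eq:single}
-(\tau_yV)[u]\leq\frac{w(y)}{g_W(E)}\,\|u\|_E^2
\qquad(y\in\R^d,\ u\in H_0^1(\Lambda_l),\ E\geq E_0).
\end{equation}
Then
\[
\varlimsup_{E\to+\infty}\frac{\log N(-E)}{g_W(E)^2}\leq-\frac a{2\|w\|_{S_a}^2}.
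\]
\end{lemma}

\begin{proof}
The sum $Y=\sum_{y\in\omega}w(y)$ is almost surely finite. Adding up
\eqref{eq:single} over $y\in\omega$ gives
\begin{equation}\label{eq:sum}
h_\omega[u]+E\|u\|^2\geq\Big(1-\frac Y{g_W(E)}\Big)\|u\|_E^2
\qquad(u\in H_0^1(\Lambda_l),\ E\geq E_0).
\end{equation}
We use this inequality twice. First, it shows that $\cN_\omega(\Lambda_l,-E)=0$
if $Y<g_W(E)$.

Second, we apply it at the random energy $E'=E_0+CY^{1/\sigma}$, where $C$ is so
large that $g_W(E')\geq2Y$ (Lemma~\ref{lem:form}(b)). This yields
$2h_\omega[u]\geq\|\nabla u\|^2-E'\|u\|^2$. The Dirichlet eigenvalues of
$-\Delta$ on $\Lambda_l$ are $\pi^2|n|^2/l^2$ with $n\in\Z_{>0}^d$, so
\[
\cN_\omega(\Lambda_l,0)\leq(l\sqrt{E'}/\pi)^d\leq Ce^Y .
\]

Put $k=g_W(E)$. Together, the two facts give, for every $t\geq1$,
\[
\cN_\omega(\Lambda_l,-E)\leq Ce^Y\one_{\{Y\geq k\}}\leq Ce^{tY-(t-1)k}.
\]
Take $t=ak/\|w\|_{S_a}^2$, which exceeds one for large $E$. By
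\eqref{eq:bracket} and Proposition~\ref{prop:laplace},
\[
\log N(-E-C_l)\leq-tk+\frac{\|w\|_{S_a}^2}{2a}\,t^2+Ck
=-\frac{ak^2}{2\|w\|_{S_a}^2}+Ck .
\]
The lemma follows, because $k\to\infty$ and $g_W(E+C_l)\sim k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(b)]
Fix $a\in A$ and $\delta>0$. Choose $l$ with $X_{l,a}=T_a$, and put
\[
\Xi=\Lambda_l-\supp V_{2,-},\qquad w=\one_\Xi+\delta\rho .
\]
We check \eqref{eq:single} with $W=V$. For $y\in\Xi$, it follows from
\eqref{eq:g} by translation. For $y\notin\Xi$, we have
$\tau_yV\geq\tau_yV_1\geq-C\rho(y)$ on $\Lambda_l$, and hence
\[
-(\tau_yV)[u]\leq\frac{C\rho(y)}E\,\|u\|_E^2
\leq\frac{\delta\rho(y)}{g(E)}\,\|u\|_E^2 .
\]
The last step holds for all large $E$, uniformly in $y$ and $u$, because
$g(E)=o(E)$.

Since $-\Xi=\Lambda_l+\supp V_{2,-}$ and $S_a=-S_a$, we have
$\|\one_\Xi\|_{S_a}^2=T_a$. Lemma~\ref{lem:upper} and the triangle inequality
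now give
\[
\varlimsup_{E\to+\infty}\frac{\log N(-E)}{g(E)^2}
\leq-\frac a{2(\sqrt{T_a}+\delta\|\rho\|_{S_a})^2}.
\]
Let $\delta\downarrow0$, and optimize over $a\in A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The lower bound is Theorem~\ref{thm:main}(a) with $q=1$. For the upper bound,
fix $a\in(0,a_0)$, so that $a\in A$. Under the first hypothesis, compactness
gives $X_{l,a}=1$ for small $l$. Under the second, use the decomposition with
$V_2=V\one_{B(x_0,r)}$, where $B(0,2r)\subset\Int S_a$. It satisfies (V1) and
(V2), leaves $N$ and $g$ unchanged, and again has $T_a=1$. Apply
Theorem~\ref{thm:main}(b), and let $a\uparrow a_0$.
\end{proof}

\section{Refinement for several wells}\label{sec:wells}

The proof of the main theorem is complete. In this section, we show that another
choice of weight in Lemma~\ref{lem:upper} gives the refined constants of
\cite[Section~6]{N26}.

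\subsection{Main result}

We keep the labels that the following conditions have in \cite{N26}.
\begin{description}
\item[(V5)] $V_2=\sum_{i=1}^qb_iV_3^{(i)}+V_4+V_5$ with $b_i>0$. These functions,
and a reference function $V_3$, are compactly supported and lie in $L^p(\R^d)$.
The sets $K_i=\supp V_3^{(i)}$ and $\supp V_5$ are pairwise disjoint. Moreover,
\[
\essinf V_3=\essinf V_3^{(i)}=-\infty,\qquad
\essinf V_4<0<\esssup V_4,\qquad V_5\geq0,
\]
and $g_3=g_{V_3}$ satisfies $g_{V_3^{(i)}}\sim g_3$ for all $i$ and
$g_3=o(g_{V_4})$.
\item[(V6)] $V_3^{(i)}=\tau_{y_i}V_3$ for distinct points $y_1,\ldots,y_q$, and
$g_3=o(g_{-V_4})$.
\end{description}
For $I'\subset\{1,\ldots,q\}^2$, let $\beta(I')$ be the maximum of
$\sum_{i\in J}b_i^2$ over all $J\subset\{1,\ldots,q\}$ such that
$(i,j)\notin I'$ for distinct $i,j\in J$. Put
\[
I_a=\{(i,j)\mid K_i-K_j\subset\Int S_a\},
\]
and, under (V6), $I=\{(i,j)\mid y_i-y_j\in\supp\varphi\}$.

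\begin{theorem}\label{thm:wells}
In the setting of Theorem~\ref{thm:main}, assume \textup{(V5)}.
\begin{enumerate}
\item[\textbf{(a)}] If $a>0$ and $(i,i)\in I_a$ for all $i$, then
\[
\varlimsup_{E\to+\infty}\frac{\log N(-E)}{g_3(E)^2}\leq-\frac a{2\beta(I_a)}.
\]
\item[\textbf{(b)}] If \textup{(V6)} and \textup{(L)} hold, then
\[
\varliminf_{E\to+\infty}\frac{\log N(-E)}{g_3(E)^2}\geq-\frac{a_0}{2\beta(I)}.
\]
\end{enumerate}
\end{theorem}

Condition (V--P1) of \cite{N26} ensures that (a) applies to every $a<a_0$ and
that $\beta(I_a)\to\beta(I)$ as $a\uparrow a_0$. The two bounds then coincide,
so Theorem~\ref{thm:wells} contains \cite[Theorem~6.1]{N26}.

\subsection{Proof of Theorem~\ref{thm:wells}}

\begin{proof}[Proof of (a)]
The hypothesis implies $a\in A$. Choose $l$ so small that the sets
$\Xi_i=\Lambda_l-K_i$ are disjoint and $\Xi_i-\Xi_j\subset S_a$ for all
$(i,j)\in I_a$. Put $w_0=\sum_ib_i\one_{\Xi_i}$. An $a$-separated set has at
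most one point in each $\Xi_i$, and it cannot meet both $\Xi_i$ and $\Xi_j$ if
$i\neq j$ and $(i,j)\in I_a$. Hence $\|w_0\|_{S_a}^2\leq\beta(I_a)$.

Let $u\in H_0^1(\Lambda_l)$. Since $V_5\geq0$ and $V_4$ has compact support,
\eqref{eq:g} and (V1) give
\[
-(\tau_yV)[u]\leq\Bigg(\sum_{i=1}^q\frac{b_i\one_{\Xi_i}(y)}{g_{V_3^{(i)}}(E)}
+\frac{C\rho(y)}{g_{V_4}(E)}+\frac{C\rho(y)}E\Bigg)\|u\|_E^2 .
\]
By (V5) and $g_3(E)=o(E)$, condition \eqref{eq:single} therefore holds with
$W=V_3$ and $w=(1+\delta)w_0+\delta\rho$, for every $\delta>0$. Apply
Lemma~\ref{lem:upper}, and let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $J$ attain the maximum defining $\beta(I)$. Put $c_j=b_j/\sum_{i\in J}b_i$
for $j\in J$, and $b=\sum_{j\in J}c_jb_j$. By (V5) and (V6),
\[
W:=\sum_{j\in J}c_j\tau_{-y_j}V=bV_3+W'+\sum_{j\in J}c_j\tau_{-y_j}(V_1+V_4),
\]
where $W'$ has compact support disjoint from $\supp V_3$. Choose $l$ so small
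that no translate of $\Lambda_l$ meets both supports. Fix $\veps>0$, and take
$Q$ and $\psi$ from Proposition~\ref{prop:loc}(b) applied to $V_3$. Since
$V_3[\psi]\neq0$, the cube $Q$ meets $\supp V_3$, and so $W'[\psi]=0$. Thus
\[
-W[\psi]\geq\frac b{(1+\veps)g_3(E)}-\frac CE-\frac1{g_{-V_4}(E)}
=\frac{b+o(1)}{(1+\veps)g_3(E)}.
\]
Hence $\essinf W<0$, and $\varlimsup g_W/g_3\leq1/b$ because $\veps$ is
arbitrary. For distinct $i,j\in J$, the function $\varphi$ vanishes near
$y_i-y_j$. Theorem~\ref{thm:main}(a) with $x_j=-y_j$ now yields
\[
\varliminf_{E\to+\infty}\frac{\log N(-E)}{g_3(E)^2}
\geq-\frac{a_0}{2b^2}\sum_{j\in J}c_j^2=-\frac{a_0}{2\beta(I)}. \qedhere
\]
\end{proof}

\end{document}
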